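\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Hnk}{\mathbb{H}^n_\kappa}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title[Sharp Harnack inequality on hyperbolic spaces]{Sharp Harnack inequality for fractional Laplacian-type operators on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant in the Krylov--Safonov Harnack inequality for nonlocal operators of order $2s$ on hyperbolic spaces, up to a factor depending only on the dimension and the ellipticity constants. The result holds simultaneously for all $s\in(0,1)$, all curvatures and all radii. For each $s<1$ the constant grows at the exponential rate of the volume, with a polynomial correction, whereas the rate in the second-order limit is larger and depends on the ellipticity. For the fractional Laplacian itself we prove the Cheng--Yau gradient estimate, with the optimal leading constant and uniformly in $s$, on every complete manifold with Ricci curvature bounded below. We also obtain H\"older estimates in the whole range of $s$.
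\end{abstract}

\maketitle

\section{Introduction}

Caffarelli and Silvestre \cite{CS09} proved a Harnack inequality for fully nonlinear operators of order $2s$ on $\mathbb{R}^n$ whose constant stays bounded as $s\to1$. On a negatively curved space a Harnack constant must also depend on the radius. For harmonic functions this dependence is understood. If $\mathrm{Ric}\ge-(n-1)\kappa$, the gradient estimate of Yau and Cheng--Yau \cite{Yau75,CY75}, in the sharp form of \cite{LW02,Mun12}, shows that a positive harmonic function grows at most at the exponential rate $(n-1)\sqrt\kappa$. For second-order operators in non-divergence form on manifolds we refer to \cite{Cab97,WZ13}.

Less is known for nonlocal operators. The Dirichlet form theory of \cite{CKW19} assumes volume doubling. Kim, Kim and Lee treated operators in non-divergence form, first under nonnegative curvature \cite{KKL22} and then on the hyperbolic space $\Hnk$ of curvature $-\kappa$ \cite{KKL21}. The latter paper is our starting point. Its Harnack inequality concerns bounded $C^2$ solutions and $s\in[s_0,1)$, and the constant depends in an unspecified way on $s_0$ and on $\sqrt\kappa R$, where $R$ is the radius. In this paper we remove $s_0$ and find the exact dependence on $s$ and $\sqrt\kappa R$.

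Let $n\ge2$ and let $p_t$ be the heat kernel of $\Hnk$. The kernel of the fractional Laplacian is
\[
\K(\rho)=\frac{s}{\Gamma(1-s)}\int_0^\infty p_t(\rho)\,\frac{\d t}{t^{1+s}} .
\]
Put $\delta(u,x,z)=\frac12u(z)+\frac12u(\exp_x(-\exp_x^{-1}z))-u(x)$ and fix $0<\lambda<\Lambda$. We consider operators whose kernels lie between $\lambda\K$ and $\Lambda\K$ and are symmetric under the geodesic reflection at $x$. (This symmetry is used in \cite{KKL21} through the second differences $\delta$.) The extremal operators of this class are
\[
\M^+u(x)=\int(\Lambda\delta^+-\lambda\delta^-)\,\K(d(x,z))\,\d z,\qquad
\M^-u(x)=\int(\lambda\delta^+-\Lambda\delta^-)\,\K(d(x,z))\,\d z ,
\]
where $\delta=\delta(u,x,z)$. We call $u$ a \emph{solution} in an open set $\Omega$ if $u$ is continuous in $\Omega$, $\int|u|\,\K(1+d(0,z))\,\d z<\infty$, and
\begin{equation}\label{eq:main}
\M^-u\le C_0\quad\text{and}\quad\M^+u\ge-C_0\quad\text{in }\Omega
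\end{equation}
in the viscosity sense, where $C_0\ge0$. A constant is \emph{universal} if it depends only on $n$, $\lambda$ and $\Lambda$.

Let $\beta>n-1$ be the unique solution of
\[
\lambda\int_{\mathbb{S}^{n-1}}\big((\beta+1)\omega_1^2-1\big)^+\d\omega=\Lambda\int_{\mathbb{S}^{n-1}}\big((\beta+1)\omega_1^2-1\big)^-\d\omega ,
\]
and let $\ell_s=(1-\lambda/\Lambda)^{-1/s}$. For $t\ge0$ define
\[
J_s(t)=\frac{(1+t)^s\,e^{(n-1)t}}{s(1-s)\log\big(1+\frac{\ell_s}{1+t}\big)},\qquad H_s(t)=\min\{e^{\beta t},J_s(t)\}.
\]

\begin{theorem}[Harnack inequality]\label{thm:Harnack}
Let $s\in(0,1)$ and $\kappa,R>0$. If $u$ is nonnegative on $\Hnk$ and is a solution in $B_{2R}$, then
\[
u(y)\le C\,H_s\big(\sqrt\kappa\,d(x,y)\big)\Big(u(x)+C_0\min\{R,\kappa^{-1/2}\}^{2s}\Big)\quad\text{for all }x,y\in B_R,
\]
where $C$ is universal.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:optimal}
For every $s\in(0,1)$ and $\kappa>0$ there are a smooth positive function $u$ with $\M^-u<0<\M^+u$ on all of $\Hnk$ and a unit speed geodesic $\gamma$ such that
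\[
u(\gamma(0))\ge c\,H_s(\sqrt\kappa\,t)\,u(\gamma(t))\quad\text{for all }t\ge0,
\]
where $c>0$ is universal.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The best constant in $\sup_{B_R}u\le A\inf_{B_R}u$, for nonnegative solutions in $B_{2R}$ with $C_0=0$, is therefore comparable to $H_s(2\sqrt\kappa R)$. The same holds among bounded smooth solutions, because the strict inequalities in Theorem~\ref{thm:optimal} survive in $B_{2R}$ when $u$ is cut off far away.
\item For $s\ge s_0$ we have, with constants depending also on $s_0$,
\[
H_s(t)\asymp\min\Big\{e^{\beta t},\ \frac{(1+t)^{1+s}e^{(n-1)t}}{1-s}\Big\}.
\]
So the exponential rate is $n-1$ for each fixed $s<1$, whatever the ellipticity, while $H_s(t)\to e^{\beta t}$ as $s\to1$. The transition takes place at $t\asymp\log\frac1{1-s}$.
\item We have $H_s(t)\le e^{\beta t}$ for all $s$, so nothing degenerates as $s\to0$. For the Euclidean fractional Laplacian this uniformity follows from the explicit Poisson kernel; see \cite[Lemma A.1]{JSW26}.
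\end{enumerate}
\end{remark}

Theorem~\ref{thm:Harnack} applies in particular to the fractional Laplacian, which corresponds to $\lambda=\Lambda$. In this case the polynomial factor disappears, and a lower bound on the Ricci curvature is all that is needed. On a complete connected manifold we use Bochner's formula
\begin{equation}\label{eq:Bochner}
-(-\Delta)^su=\frac{s}{\Gamma(1-s)}\int_0^\infty(e^{h\Delta}u-u)\,\frac{\d h}{h^{1+s}},
\end{equation}
where the integral is required to converge absolutely.

\begin{theorem}[Gradient estimate]\label{thm:CY}
Let $M^n$ be a complete connected manifold with $\mathrm{Ric}\ge-(n-1)\kappa$, $\kappa\ge0$, and let $s\in(0,1)$. If $u\ge0$ on $M$, $u\in C^2(B_{2R})$ and $(-\Delta)^su=0$ in $B_{2R}$, then
\[
|\nabla u|\le\Big((n-1)\sqrt\kappa+\frac CR\Big)u\quad\text{in }B_R,
\]
where $C$ depends only on $n$. Consequently $\sup_{B_R}u\le e^{2C}e^{2(n-1)\sqrt\kappa R}\inf_{B_R}u$.
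\end{theorem}

The Poisson kernel of $\Hnk$ is fixed by $e^{h\Delta}$ and satisfies $|\nabla u|=(n-1)\sqrt\kappa\,u$, so the constant $n-1$ cannot be lowered for any $s$. The Euclidean case of Theorem~\ref{thm:CY} is in \cite{BKN02}. For other Harnack inequalities for fractional powers see \cite{SZ13}, and for nonlocal Li--Yau estimates see \cite{Zac26}.

\begin{theorem}[H\"older estimates]\label{thm:Holder}
Let $s\in(0,1)$, let $u\in L^\infty(\Hnk)$ be a solution in $B_{2R}$, and let $r=\min\{R,\kappa^{-1/2}\}$. Then
\[
|u(x)-u(y)|\le C\big(\|u\|_{L^\infty(\Hnk)}+C_0r^{2s}\big)\big(d(x,y)/r\big)^{\alpha s}\quad\text{for all }x,y\in B_R,
\]
where $\alpha\in(0,1)$ and $C$ are universal.
\end{theorem}

Let us describe the methods. At scales below $\kappa^{-1/2}$ we follow the scheme of \cite{CS09,KKL21}, with Cabr\'e's squared distance functions \cite{Cab97}. Dyadic cubes are replaced by covering arguments in the spirit of \cite{Sav07,IS16,Moo19}, and for $s$ away from $1$ we use a direct touching argument as in \cite{CS11}. We give these proofs because we need constants independent of $s$.

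The main work is at large scales. There positivity spreads either by many short jumps, which gives $e^{\beta t}$, or by one long jump, which gives $J_s(t)$. For small $s$ we show that every solution satisfies a \emph{linear} inequality up to an error $O(s)$. This inequality passes to spherical means and reveals the length $\ell_s$. Theorem~\ref{thm:CY} rests on a different observation. Averaging the heat flow of $u$ against the generalized arcsine law, which is the overshoot distribution of the stable subordinator \cite{Ber96}, produces a local solution of the backward heat equation.

The paper is organized as follows. Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:Leps} the $L^\varepsilon$-estimate. Theorem~\ref{thm:Harnack} is proved in Sections~\ref{sec:small} and~\ref{sec:large}. Theorems~\ref{thm:optimal}, \ref{thm:CY} and~\ref{thm:Holder} are proved in Sections~\ref{sec:optimal}, \ref{sec:CY} and~\ref{sec:Holder}. The kernel estimates are derived in Appendix~\ref{sec:kernel}.

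\section{Preliminaries}\label{sec:prelim}

Rescaling the metric from curvature $-\kappa$ to $-1$ multiplies distances by $\sqrt\kappa$ and $\M^\pm$ by $\kappa^{-s}$. Hence we take $\kappa=1$, except in Section~\ref{sec:CY}. We write $N=n-1$, $\theta=\Lambda/\lambda$ and $\ell=\ell_s$. The letters $c,C$, and the constants implicit in $\asymp$, are positive and universal.

Since $\ell^s=\theta/(\theta-1)$, we have $s\log(1+\ell)\asymp1$. By concavity of the logarithm,
\begin{equation}\label{eq:J}
\frac{c}{1+t}\le s\log\Big(1+\frac{\ell}{1+t}\Big)\le C,\qquad c\le J_s(t)\le C\,\frac{(1+t)^{1+s}e^{Nt}}{1-s}.
\end{equation}
If $s$ is bounded below by a universal constant, then $\ell\asymp1$ and the last inequality can be reversed.

\subsection{Hyperbolic space}
If $r=d(y,\cdot)$ and $\omega$ is a unit vector, then $D^2r(\omega,\omega)=(1-\omega_1^2)\coth r$ with $\omega_1=\langle\omega,\nabla r\rangle$. Along unit speed geodesics, the first three derivatives of $r^2$ are bounded on $\{r\le6\}$, and those of $r$ are bounded on $\{r\ge1\}$.

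In the half-space model let $b=\log x_n$. With $\omega_1=\langle\omega,\nabla b\rangle$,
\begin{equation}\label{eq:b}
e^{b(\exp_x\rho\omega)-b(x)}=(\cosh\rho-\omega_1\sinh\rho)^{-1}.
\end{equation}
Thus $|\nabla b|=1$, $D^2b(\omega,\omega)=\omega_1^2-1$ and $\Delta b=-N$. The function $e^{Nb}$ is harmonic, so
\begin{equation}\label{eq:Poisson}
\fint_{\mathbb{S}^{n-1}}(\cosh\rho-\omega_1\sinh\rho)^{-N}\,\d\omega=1 .
\end{equation}
Along Brownian motion, $b$ is a one-dimensional Brownian motion with drift $-N$. Hence, for bounded $\phi$,
\begin{equation}\label{eq:G}
e^{t\Delta}\big[e^{Nb}\phi(b)\big]=e^{Nb}\,G_t\phi(b),\quad G_t\phi(b)=\int_{\mathbb{R}}\phi(b+h)g_t(h)\,\d h,\quad g_t(h)=\frac{e^{-(h-Nt)^2/4t}}{\sqrt{4\pi t}} .
\end{equation}
The semigroup $G_t$ is generated by $\partial_b^2+N\partial_b$.

\subsection{The kernel}
Let $k(\rho)=|\mathbb{S}^{n-1}|\K(\rho)\sinh^N\rho$, $\nu(r)=\int_r^\infty k$ and $m_r=\frac12\int_0^r\rho^2k$. The next lemma is proved in Appendix~\ref{sec:kernel}; for (i) see also \cite{KKL21}.

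\begin{lemma}\label{lem:kernel}
\begin{enumerate}[(i)]
\item $\K$ is decreasing. Moreover $k(\rho)\asymp s(1-s)\rho^{-1-2s}$ for $\rho\le1$, and $k(\rho)\asymp s(1-s)\rho^{-1-s}$ for $\rho\ge1$.
\item $|\K'|\le C\K$ on $[1,\infty)$.
\item $|L^s\nu(L)-1|\le Cs$ for $L\ge1$ and $s\le1/2$.
\item $\int_0^\infty g_t(h)\,t^{-1-s}\,\d t\le C|h|^{-1-s}$ for $|h|\ge1$.
\end{enumerate}
\end{lemma}

By (i), for $0<a\le r\le1$ and $\rho\ge a$,
\begin{equation}\label{eq:moments}
\nu(r)\asymp(1-s)r^{-2s},\qquad m_r\asymp s\,r^{2-2s},\qquad \K(\rho)\le C(r/a)^{n+2s}\K(\rho+3r).
\end{equation}

\subsection{The extremal operators}
If a $C^2$ function touches a viscosity supersolution $u$ from below at $x$, then the integral $\M^-u(x)$ is defined and is at most $C_0$. This follows by shrinking the neighborhood of $x$ and using monotone convergence, as in \cite[Lemma 3.3]{CS09}. The same holds for $\M^+$ and touching from above.

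The function $\tau\mapsto\lambda\tau^+-\Lambda\tau^-$ has slope at least $\lambda$, and reflections preserve volume. Hence, if $\M^-u\le C_0$ near $x$, and $\psi\le u$ is bounded on $\Hn$ and $C^2$ near $x$ with $\psi(x)=u(x)$, then
\begin{equation}\label{eq:touch}
\M^-\psi(x)+\lambda\int(u-\psi)\,\K(d(x,z))\,\d z\le C_0 .
\end{equation}

Let $\M_r^\pm$ be the part of the integral $\M^\pm$ taken over $B_r(x)$. Since $\tau\mapsto\Lambda\tau^+-\lambda\tau^-$ has slope at most $\Lambda$, for $u\ge0$ we have
\begin{equation}\label{eq:split}
\M^+u(x)\le\M_r^+u(x)+\Lambda\int_{B_r(x)^c}u\,\K(d(x,z))\,\d z-\lambda\nu(r)u(x).
\end{equation}

For a quadratic form $Q$ put $\cP^-(Q)=\fint_{\mathbb{S}^{n-1}}(\lambda Q^+-\Lambda Q^-)\,\d\omega$ and $\cP^+(Q)=-\cP^-(-Q)$. The operator $\cP^-$ is monotone and superadditive. Suppose that $r\le1$ and that the third derivatives of $\varphi$ along unit speed geodesics through $x$ are bounded by $A$ in $B_r(x)$. Then Taylor's formula gives
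\begin{equation}\label{eq:Taylor}
\big|\M_r^\pm\varphi(x)-m_r\cP^\pm(D^2\varphi(x))\big|\le C(1-s)A\,r^{3-2s}.
\end{equation}

Finally let $\Phi^\pm(\chi)=\cP^\pm\big((\chi+1)\omega_1^2-|\omega|^2\big)$. Since $\fint\omega_1^2=1/n$, these continuous functions increase with slope at least $\lambda/n$, and $\Phi^-(N)<0<\Phi^+(N)$. The number $\beta$ is the zero of $\Phi^-$.

\section{\texorpdfstring{$L^\varepsilon$}{L}-estimate}\label{sec:Leps}

In this section $u\ge0$ on $\Hn$ and $0<r\le1$. We begin with a bound for the tail that holds for all $s$.

\begin{lemma}\label{lem:tail}
If $\M^-u\le C_0$ in $B_r(x)$, then $\int u\,\K(r+d(x,z))\,\d z\le C(r^{-2s}u(x)+C_0)$.
\end{lemma}

\begin{proof}
Let $a>u(x)$. The function $u+4a\,d^2(x,\cdot)/r^2$ is at least $a$ outside $B_{r/2}(x)$. So it attains its global minimum $a_1<a$ at a point $x_1\in B_{r/2}(x)$. Let $\psi=a_1-4a\,d^2(x,\cdot)/r^2$ in $B_r(x_1)$ and $\psi=0$ elsewhere. By \eqref{eq:moments}, $\M^-\psi(x_1)\ge-Car^{-2s}$. Since $\K(d(x_1,z))\ge\K(r+d(x,z))$, \eqref{eq:touch} gives
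\[
\int(u-\psi)\,\K(r+d(x,z))\,\d z\le C(ar^{-2s}+C_0).
\]
The contribution of $\psi$ is at most $a|B_r|\K(r)\le Car^{-2s}$. Now let $a\downarrow u(x)$.
\end{proof}

\begin{lemma}[Barrier]\label{lem:barrier}
There is a universal $s_1\in[1/2,1)$ such that, if $s\ge s_1$ and $\M^-u\le C_0$ in $B_{5r}(x)$, then $\inf_{B_{r/8}(x)}u\le C(\inf_{B_{4r}(x)}u+C_0r^{2s})$.
\end{lemma}

\begin{proof}
Let $d=d(x,\cdot)$ and $\varphi=e^{-pd^2/r^2}-e^{-25p}$. On the annulus $r/8\le d\le5r$,
\[
D^2\varphi(\omega,\omega)\ge r^{-2}e^{-pd^2/r^2}\big(p^2\omega_1^2/16-Cp\big).
\]
Fix $p$ so large that $\cP^-(D^2\varphi)\ge cr^{-2}$ there. By \eqref{eq:Taylor} and \eqref{eq:moments}, on the annulus we have $\M^-\varphi\ge(c-C(1-s))r^{-2s}\ge c_1r^{-2s}$, provided that $s_1$ is close to $1$.

Let $\mu=\inf_{B_{r/8}(x)}u$. We may assume that $\mu c_1r^{-2s}>C_0$. A negative infimum of $u-\mu\varphi$ would be attained inside the annulus, contradicting \eqref{eq:touch}. So $u\ge\mu\varphi\ge c\mu$ in $B_{4r}(x)$.
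\end{proof}

\begin{lemma}[ABP-type estimate]\label{lem:ABP}
Let $s\ge1/2$. If $\M^-u\le r^{-2s}$ in $B_r(x)$ and $\inf_{B_{r/8}(x)}u\le1$, then $|\{u\le M\}\cap B_r(x)|\ge c|B_r|$ for a universal $M$.
\end{lemma}

\begin{proof}
For $y\in B_{r/8}(x)$, the function $u+16\,d^2(y,\cdot)/r^2$ has infimum $c_y\le2$ and is at least $9/4$ outside $B_{r/2}(x)$. So $w_y=u+16\,d^2(y,\cdot)/r^2-c_y\ge0$ vanishes at some $x_y\in B_{r/2}(x)$. Applying \eqref{eq:touch} with $\psi=(u-w_y)\mathbf 1_{B_r(x_y)}$, we get
\[
\int_{B_r(x_y)}w_y\,\K(d(x_y,z))\,\d z\le Cr^{-2s}.
\]
Since $\int_t^{r/2}|B_\rho|^{-1}k(\rho)\,\d\rho\le C\K(t)$, Fubini's theorem and \eqref{eq:moments} give
\[
\int_0^{r/2}\Big(\fint_{B_\rho(x_y)}w_y\Big)k(\rho)\,\d\rho\le Cr^{-2s}\le C\int_0^{r/2}\frac{\rho^2}{r^2}\,k(\rho)\,\d\rho .
\]
Hence there is $\rho_y\in(0,r/2)$ such that
\begin{equation}\label{eq:goodball}
\fint_{B_{\rho_y}(x_y)}w_y\le C\rho_y^2/r^2 .
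\end{equation}
As $u\le w_y+2$, Chebyshev's inequality shows that $u\le M$ on at least half of $B_{\rho_y/10}(x_y)$, for a universal $M$.

We claim that $x_{y'}\in B_{\rho_y/2}(x_y)$ implies $d(y,y')\le C\rho_y$. The smooth function $g=w_y-w_{y'}$ satisfies $g\le w_y$, $g(x_{y'})\ge0$, and $|D^2g|\le Cr^{-2}$ in $B_r(x)$. Therefore
\[
w_y(\exp_{x_{y'}}\xi)\ge\langle\nabla g(x_{y'}),\xi\rangle^+-C\rho_y^2/r^2\quad\text{for }|\xi|<\rho_y/2 .
\]
Averaging in $\xi$ and using \eqref{eq:goodball}, we find $|\nabla g(x_{y'})|\le C\rho_y/r^2$. Now $\nabla g(x_{y'})=32r^{-2}(\exp_{x_{y'}}^{-1}y'-\exp_{x_{y'}}^{-1}y)$, and the exponential map is Lipschitz on the unit ball. This proves the claim.

By Vitali's lemma there are disjoint balls $B_{\rho_{y_i}/10}(x_{y_i})$ whose fivefold enlargements contain every $x_y$. By the claim, the balls $B_{C\rho_{y_i}}(y_i)$ cover $B_{r/8}(x)$. Thus $|B_{r/8}|\le C\sum_i|B_{\rho_{y_i}/10}|\le C|\{u\le M\}\cap B_r(x)|$.
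\end{proof}

\begin{proposition}\label{prop:Leps}
There is a universal $\varepsilon\in(0,1]$ such that, if $s\ge s_1$ and $\M^-u\le C_0$ in $B_{4r}(x)$, then
\[
|\{u>t\}\cap B_r(x)|\le C|B_r|\Big(\frac{u(x)+C_0r^{2s}}{t}\Big)^{\varepsilon}\quad\text{for all }t>0 .
\]
\end{proposition}

\begin{proof}
We may assume that $u(x)+C_0r^{2s}\le1$. Let $E_j=\{u\le M^j\}\cap\overline{B}_r(x)$ for $j\ge0$, with $M$ large and universal. These sets are closed and contain $x$.

Given $z\in B_r(x)\setminus E_j$, let $2\rho=d(z,E_j)$, and let $z^*$ be the point of the segment $[z,x]$ at distance $\rho$ from $z$. Then $B_\rho(z^*)\subset B_r(x)\cap B_{2\rho}(z)$, $B_{5\rho}(z^*)\subset B_{4r}(x)$, and $B_{4\rho}(z^*)$ meets $E_j$. Lemmas~\ref{lem:barrier} and~\ref{lem:ABP}, applied at $z^*$ to multiples of $u$, give
\[
|(E_{j+1}\setminus E_j)\cap B_{2\rho}(z)|\ge c|B_{10\rho}| .
\]
By Vitali's lemma, $|E_{j+1}\setminus E_j|\ge c|B_r(x)\setminus E_j|$. Hence $|B_r(x)\setminus E_j|\le(1-c)^j|B_r|$, and the estimate follows.
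\end{proof}

\section{Harnack inequality at small scales}\label{sec:small}

\begin{proposition}\label{prop:local}
Let $s\in(0,1)$ and $r\le1$. If $u\ge0$ on $\Hn$ is a solution in $B_{4r}(x)$, then $\sup_{B_{r/2}(x)}u\le C(u(x)+C_0r^{2s})$.
\end{proposition}

\begin{proof}
Assume that $u(x)+C_0r^{2s}\le1$. By Lemma~\ref{lem:tail} and \eqref{eq:moments}, for $z_0\in B_{2r}(x)$ and $0<\rho\le r$,
\begin{equation}\label{eq:tail2}
C_0+\int_{B_\rho(z_0)^c}u\,\K(d(z_0,z))\,\d z\le C(r/\rho)^n\rho^{-2s}.
\end{equation}
Let $p=n/\varepsilon\ge n$ and $h=(1-d^2(x,\cdot)/r^2)^{-p}$. Let $t$ be the maximum of $u/h$ in $B_r(x)$, attained at $x_0$. It suffices to bound $t$, and we may assume $t>0$. Put $a=r(1-d^2(x,x_0)/r^2)$, so that $u(x_0)=t(r/a)^p$. For $\vartheta\le1/4$ we have $B_{\vartheta a}(x_0)\subset B_r(x)$, and in this ball
\[
u\le th\le M_0:=(1+C\vartheta)u(x_0),\qquad|D^2(th)|\le Cu(x_0)/a^2 .
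\]

Suppose that $s\le s_1$. The function $th$ touches $u$ from above at $x_0$. So \eqref{eq:split}, \eqref{eq:moments} and \eqref{eq:tail2} give
\[
0\le(\vartheta a)^{2s}\big(\M^+u(x_0)+C_0\big)\le\big(C\vartheta^2-c(1-s_1)\big)u(x_0)+C\Big(\frac r{\vartheta a}\Big)^n .
\]
For a small universal $\vartheta$ this yields $u(x_0)\le C(r/a)^n$, and hence $t\le C$.

Suppose that $s\ge s_1$, and let $v=(M_0-u)^+=M_0-u+(u-M_0)^+$. The last term is at most $u$ and vanishes in $B_{\vartheta a}(x_0)$. By \eqref{eq:tail2},
\[
(\vartheta a)^{2s}\M^-v\le C\Big(\frac r{\vartheta a}\Big)^n\le C\vartheta^{-n}t^{-1}u(x_0)\quad\text{in }B_{\vartheta a/2}(x_0).
\]
Let $B'=B_{\vartheta a/8}(x_0)$. Since $v(x_0)=C\vartheta u(x_0)$, Proposition~\ref{prop:Leps} applied to $v$ and to $u$ gives
\begin{align*}
|\{u<u(x_0)/2\}\cap B'|&\le C(\vartheta+\vartheta^{-n}t^{-1})^\varepsilon|B'|,\\
|\{u\ge u(x_0)/2\}\cap B'|&\le Cr^nu(x_0)^{-\varepsilon}\le C\vartheta^{-n}t^{-\varepsilon}|B'| .
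\end{align*}
The left-hand sides add up to $|B'|$. Fixing $\vartheta$ small, we conclude that $t\le C$.
\end{proof}

Balls in $\Hn$ are convex. Applying the proposition with $r=\frac14\min\{R,1\}$ at a bounded number of points of the segment $[x,y]$, we obtain the following.

\begin{corollary}\label{cor:local}
Let $u\ge0$ on $\Hn$ be a solution in $B_{2R}$. If $x,y\in B_R$ and $d(x,y)\le40$, then $u(y)\le C(u(x)+C_0\min\{R,1\}^{2s})$.
\end{corollary}

\section{Harnack inequality at large scales}\label{sec:large}

Since $H_s\ge c$, Corollary~\ref{cor:local} proves Theorem~\ref{thm:Harnack} when $d:=d(x,y)\le40$. In this section $d\ge40$. Then $R>d/2$, so $u$ is a solution in $B_{d/2}(z)$ for every $z\in[x,y]$. We may assume that $C_0>0$. Replacing $u$ by $u+C_0$, we may also assume that $u\ge C_0$, and we must prove that $u(y)\le CH_s(d)u(x)$.

By Corollary~\ref{cor:local} and Lemma~\ref{lem:tail}, whenever $u$ is a solution in $B_6(z)$,
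\begin{equation}\label{eq:unit}
u\asymp u(z)\ \text{ in }B_3(z),\qquad\int u(\zeta)\,\K(1+d(z,\zeta))\,\d\zeta\le Cu(z).
\end{equation}
Restricting the integral for $z=x$ to $B_1(y)$ gives $\K(d+2)u(y)\le Cu(x)$, that is,
\begin{equation}\label{eq:onejump}
u(y)\le C\,\frac{d^{1+s}e^{Nd}}{s(1-s)}\,u(x).
\end{equation}
It remains to improve this bound at the two ends of the range of $s$.

\subsection{Orders close to two}

\begin{lemma}\label{lem:beta}
There is a universal $s_2<1$ such that $u(y)\le Ce^{\beta d}u(x)$ if $s\ge s_2$ and $d\le1/(1-s)$.
\end{lemma}

\begin{proof}
We take $s_2\ge1/2$. After dividing $[x,y]$ into four equal parts, it suffices to prove that $u(y)\le Ce^{\beta l}u(x)$ when $l=d(x,y)\in[10,1/(1-s)]$ and $u$ is a solution in $B_{2l}(y)$.

Let $r=d(y,\cdot)$. For $A\ge1$ and $\eta\in(0,1]$ to be chosen, put
\[
g(r)=e^{-\eta r}\sinh^{-\beta}r,\qquad f(r)=\int_r^{l+1}\big(\mu g(\rho)-AC_0\big)\,\d\rho\quad(1\le r\le l+2).
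\]
Here $\mu=cu(y)$, with $c$ so small that $f\le u$ on $\{1\le r\le2\}$; this is possible by \eqref{eq:unit}. We will show that
\begin{equation}\label{eq:betagoal}
\mu g(l+2)\le AC_0+u(x).
\end{equation}
For this we may assume that $\mu g\ge AC_0$ on $[1,l+2]$. Then $f\le0$ on $[l+1,l+2]$. Moreover $f$ and its first three derivatives are bounded by $C\mu g$, with $C$ independent of $A$ and $\eta$. The Hessian of $f$ is
\[
D^2f(\omega,\omega)=\mu g\coth r\,\big((\beta+\eta\tanh r+1)\omega_1^2-1\big)+AC_0(1-\omega_1^2)\coth r .
\]
Since $\Phi^-(\beta)=0$, it follows that $\cP^-(D^2f)\ge c(\eta\mu g+AC_0)$.

Suppose that $u-f$ has a negative minimum $-a$ on $\{1\le r\le l+2\}$, attained at $z$. Then $2<r(z)<l+1$ and $0\le u(z)\le C\mu g(r(z))$. By \eqref{eq:touch} with $\psi=(f-a)\mathbf 1_{B_1(z)}$, together with \eqref{eq:Taylor} and \eqref{eq:moments},
\[
C_0\ge c(\eta\mu g+AC_0)-C(1-s)\mu g\quad\text{at }z .
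\]
This is false if $A$ is a large universal constant and $\eta=A(1-s)$. We choose $s_2$ so that $\eta\le1$.

Hence $u(x)\ge f(l)\ge\mu g(l+2)-AC_0$, which is \eqref{eq:betagoal}. As $C_0\le u(x)$ and $\eta l\le A$, the lemma follows.
\end{proof}

\subsection{Small orders}
Let $I(z)=\int_{B_1(z)^c}u(\zeta)\K(d(z,\zeta))\,\d\zeta$. It is essential in the next lemma that the coefficient of $I$ is exactly $\theta$.

\begin{lemma}\label{lem:linear}
If $s\le1/4$ and $u$ is a solution in $B_6(z)$, then $(1-Cs)u(z)\le\theta I(z)+CC_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:unit}, $I(z)\le Cu(z)$. Let $t=d(z,z')\le1$. The part of $I(z')$ over $B_3(z)$ is at most $Csu(z)$, by \eqref{eq:unit}. The rest is at most $e^{Ct}I(z)$, by Lemma~\ref{lem:kernel}(ii). Thus
\begin{equation}\label{eq:ILip}
I(z')\le I(z)+C_1(s+t)u(z).
\end{equation}

Now let $z'$ maximize $u-Au(z)\sqrt{s^2+d^2(z,\cdot)}$ over $\overline B_2(z)$, and let $t=d(z,z')$. Then $u(z')\ge(1+A(t-s))u(z)$. By \eqref{eq:unit}, $t<1$ if $A$ is large, so a smooth function touches $u$ from above at $z'$. Moreover $u(\zeta)-u(z')\le Au(z)\,d(z',\zeta)$ in $B_1(z')$, and $\int_0^1\rho k\le Cs$. Hence $\M_1^+u(z')\le CAsu(z)$. By \eqref{eq:split} and \eqref{eq:ILip},
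\[
\lambda\nu(1)\big(1+A(t-s)\big)u(z)\le\Lambda I(z)+\Lambda C_1(s+t)u(z)+CAsu(z)+C_0 .
\]
Fix $A$ so large that also $\lambda\nu(1)A\ge\Lambda C_1$. The terms containing $t$ can then be dropped, and Lemma~\ref{lem:kernel}(iii) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:smalls}
There is a universal $s_3>0$ such that $u(y)\le CJ_s(d)u(x)$ if $s\le s_3$.
\end{lemma}

\begin{proof}
Let $L=\min\{d/4,c_0\ell\}$, where $c_0\le1/2$ is a small universal constant fixed below. We take $s_3\le1/4$ so small that $c_0\ell\ge10$. Then $L\ge10$, and Lemma~\ref{lem:linear} applies at every point of $B_L(y)$.

Let $\bar u(r)$ be the mean of $u$ over $\partial B_r(y)$. Let $r_0$ maximize $(L-r)\bar u(r)$ on $[0,L]$, and put $a=L-r_0>0$. We average Lemma~\ref{lem:linear} over $z\in\partial B_{r_0}(y)$. Write $I=I_1+I_2$, where $I_1$ is the part with $d(z,\zeta)\le a/2$.

The operator $I_1$ commutes with the rotations about $y$, so in its mean we may replace $u$ by $\bar u$. At distance $\rho\le a/2$ from $\partial B_{r_0}(y)$ we have $\bar u\le\frac a{a-\rho}\bar u(r_0)\le(1+2\rho/a)\bar u(r_0)$. By Lemma~\ref{lem:kernel}(i) and (iii),
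\[
\fint I_1\le\big(\nu(1)-\nu(L)+Cs\big)\bar u(r_0)\le(1-L^{-s}+Cs)\,\bar u(r_0).
\]

In $I_2$ put $r=d(y,\zeta)$ and $\rho=d(z,\zeta)$. Then $\rho\ge\max\{1,a/2,|r-r_0|\}$, so
\[
\K(\rho)\le Cs\,(1+a+|r-r_0|)^{-1-s}\cosh^{-N}\rho .
\]
By the law of cosines, $\cosh\rho\ge(\cosh r_0-|\omega_1|\sinh r_0)\cosh r$, where $\omega_1$ is the cosine of the angle at $y$. By \eqref{eq:Poisson}, the mean of $\cosh^{-N}\rho$ over $z$ is at most $Ce^{-Nr}$. Altogether,
\[
\big(1-\theta(1-L^{-s})-Cs\big)\bar u(r_0)\le Cs\int u(\zeta)\,(1+a+|r-r_0|)^{-1-s}e^{-Nr}\,\d\zeta+CC_0 .
\]
Since $\theta=(\theta-1)\ell^s$, the factor on the left equals
\[
(\theta-1)\big((\ell/L)^s-1\big)-Cs\ge(\theta-1)s\log(\ell/L)-Cs\ge cs\log(\ell/L),
\]
provided that $c_0$ is small.

By the choice of $r_0$ we have $u(y)\le\frac aL\bar u(r_0)$. We also have
\[
\frac aL\,(1+a+|r-r_0|)^{-1-s}\le C(L+r)^{-1-s}.
\]
This is clear for $r\ge2L$. For $r\le2L$ it holds because the left-hand side is at most $1/L$ and $L^s\le\ell^s\le C$. Finally,
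\[
s(L+r)^{-1-s}e^{-Nr}\le C(d/L)^{1+s}e^{Nd}\,\K(1+d+r)\le C(d/L)^{1+s}e^{Nd}\,\K(1+d(x,\zeta)).
\]
Using \eqref{eq:unit} at $x$ and $C_0\le u(x)$, we arrive at
\[
u(y)\le C\,\frac{(d/L)^{1+s}e^{Nd}}{s\log(\ell/L)}\,u(x).
\]
If $L=d/4$, then $\log(\ell/L)\ge c\log(1+\frac\ell{1+d})$. If $L=c_0\ell$, we use $\log(1+\frac\ell{1+d})\le\ell/d$. In both cases the factor is at most $CJ_s(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Harnack}]
Let $d\ge40$. We have $u(y)\le CJ_s(d)u(x)$, by Lemma~\ref{lem:smalls} for $s\le s_3$ and by \eqref{eq:onejump} for $s\ge s_3$. If $s\ge s_2$ and $d\le1/(1-s)$, Lemma~\ref{lem:beta} gives $u(y)\le Ce^{\beta d}u(x)$. Otherwise $1/(1-s)\le Cd$, and \eqref{eq:J} gives $J_s(d)\le Cd^3e^{Nd}\le Ce^{\beta d}$.
\end{proof}

\section{Optimality}\label{sec:optimal}

We prove Theorem~\ref{thm:optimal} with $u=U(b)$, where $U$ is increasing. We take for $\gamma$ a vertical geodesic with $b(\gamma(t))=-t$, so we need $U(0)\ge cH_s(t)U(-t)$.

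\subsection{Orders close to two}
Let $s\ge1/2$. Fix a universal $\epsilon>0$ with $2\epsilon\le\min\{1,\beta-N\}$ and $\Phi^+(N-\epsilon)>0$. Define
\[
\psi_1(b)=\big(e^{-(\beta-N)b}+e^{\epsilon b}\big)^{-1},\qquad\psi_2(b)=(1+\epsilon^2b^2)^{-\frac{1+s}2},\qquad\psi=\psi_1+A(1-s)\psi_2,
\]
where $A$ is a large constant with $A(1-s)\le1$. Let $w=e^{Nb}\psi$, $U(b)=\int_{-\infty}^bw$ and $\chi=w'/w$. Since $-\epsilon\le\psi_1'/\psi_1\le\beta-N$ and $|\psi_2'|\le\epsilon\psi_2$,
\[
N-\epsilon\le\chi\le\beta,\qquad(\beta-\chi)\psi\ge\epsilon A(1-s)\psi_2 .
\]
In particular $U\asymp w$. Also $|\psi''|\le C\psi$ and $\psi\le C\psi_2$. None of these constants depends on $A$.

We have $D^2u(\omega,\omega)=w\,((\chi+1)\omega_1^2-1)$. By \eqref{eq:b}, the third derivatives of $u$ along geodesics are at most $Cw(b(x))$ in $B_1(x)$. So \eqref{eq:Taylor} gives
\[
|\M^\pm u(x)-m_1w\,\Phi^\pm(\chi)|\le C(1-s)w+\Lambda\int_{B_1(x)^c}u\,\K(d(x,z))\,\d z .
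\]
The part of the last integral where $|b(z)-b(x)|\le1$ is at most $C\nu(1)w$. By \eqref{eq:G} and Lemma~\ref{lem:kernel}(iv), the rest is at most
\[
C(1-s)e^{Nb}\int_{|h|>1}\psi_2(b+h)|h|^{-1-s}\,\d h\le C(1-s)e^{Nb}\psi_2(b).
\]
(For the last inequality, treat $|b+h|\ge|b|/2$ and $|b+h|<|b|/2$ separately.)

Now $m_1\ge c$, $\Phi^-(\chi)\le-\frac\lambda n(\beta-\chi)$ and $\Phi^+(\chi)\ge c$. Therefore
\[
\M^-u\le-(cA-C)(1-s)e^{Nb}\psi_2,\qquad\M^+u\ge(cA-C)(1-s)e^{Nb}\psi_2 .
\]
Fix a universal $A\ge2$ with $cA>C$, and let $s_4=1-1/A$. For $s\ge s_4$ the function $u$ satisfies the required strict inequalities. Moreover $U(0)\ge c$ and, by \eqref{eq:J},
\[
U(-t)\le C\big(e^{-\beta t}+(1-s)(1+t)^{-1-s}e^{-Nt}\big)\le C/H_s(t).
\]

\subsection{The remaining orders}
Let $s\le s_4$ and put $E=\int\delta^-(u,x,z)\K(d(x,z))\,\d z$. Then
\begin{equation}\label{eq:E}
\M^+u=-\Lambda(-\Delta)^su+(\Lambda-\lambda)E,\qquad\M^-u=-\lambda(-\Delta)^su-(\Lambda-\lambda)E .
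\end{equation}

\begin{lemma}\label{lem:E}
There is a universal $c_*\in(0,1)$ such that $E\ge c_*^s\,u$ whenever $u=U(b)>0$ and $U'\ge U/2$.
\end{lemma}

\begin{proof}
Let $\rho\ge2$ and $|\omega_1|\le1-e^{-\rho/2}$. By \eqref{eq:b}, $e^{b(\exp_x(\pm\rho\omega))-b(x)}\le2e^{-\rho/2}<1$. Hence $u(\exp_x(\pm\rho\omega))\le\sqrt2e^{-\rho/4}u(x)$. The remaining directions have measure at most $Ce^{-\rho/4}$. Thus
\[
E\ge u\int_2^\infty(1-Ce^{-\rho/4})^+k(\rho)\,\d\rho .
\]
By Lemma~\ref{lem:kernel}, the integral is at least $c$ for all $s\le s_4$, and at least $1-Cs$ for $s\le1/2$. So its $1/s$-th power is bounded below.
\end{proof}

Set
\[
\mu=(\theta-1)c_*,\qquad\epsilon=\frac{c_*}{6N\ell},\qquad\sigma=\epsilon(N-\epsilon),\qquad\zeta(b)=\big(e^{\epsilon b}+e^{-b/2}\big)^{-1}.
\]
The function $p=\zeta'/\zeta$ takes values in $(-\epsilon,1/2)$ and satisfies $p'=-(p+\epsilon)(\frac12-p)$. Hence
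\[
\zeta''+N\zeta'+\sigma\zeta=(p+\epsilon)\big(2p+N-\epsilon-\tfrac12\big)\zeta\ge0,
\]
and so $G_t\zeta\ge e^{-\sigma t}\zeta$.

Kato's formula \cite{Kat60} states that, for $\operatorname{Re}z\ge0$,
\[
\frac\mu{\mu+z^s}=\int_0^\infty e^{-zt}v(t)\,\d t,\qquad v(t)=\frac{\sin\pi s}\pi\int_0^\infty\frac{\mu r^se^{-rt}}{|\mu+r^se^{i\pi s}|^2}\,\d r .
\]
Thus $v$ is a probability density. For $s\le s_4$ the denominator is bounded below, so $v(t)\le Cs\,t^{-1-s}$. We define
\[
\phi=\int_0^\infty G_t\zeta\;v(t)\,\d t,\qquad u=U(b)=e^{Nb}\phi(b).
\]
The function $\phi$ is an average of translates of the Schwartz function $\zeta$. In particular $\phi'\ge-\epsilon\phi$, and Lemma~\ref{lem:E} applies. Moreover $\phi\ge\frac\mu{\mu+\sigma^s}\zeta$.

The Fourier symbol of $G_t$ is $e^{-tz}$ with $z=\xi^2-iN\xi$, so $\hat\phi=\mu\hat\zeta/(\mu+z^s)$. By \eqref{eq:Bochner} and \eqref{eq:G}, $-(-\Delta)^su=\mu e^{Nb}(\phi-\zeta)$. Consequently
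\[
-\sigma^su\le-(-\Delta)^su<\mu u .
\]
We have $\Lambda\sigma^s<\Lambda(c_*/\ell)^s=(\Lambda-\lambda)c_*^s$ and $\lambda\mu\le(\Lambda-\lambda)c_*^s$. So \eqref{eq:E} and Lemma~\ref{lem:E} give $\M^-u<0<\M^+u$.

It remains to estimate $U(0)/U(-t)$. Since $U$ is increasing, we may assume that $t\ge2$. We have $\phi(0)\ge\frac{\mu}{2(\mu+1)}$. Also $\phi(-t)=\int\zeta(h-t)q(h)\,\d h$, where $q=\int_0^\infty g_\tau\,v(\tau)\,\d\tau$ is a probability density. By Lemma~\ref{lem:kernel}(iv), $q(h)\le Csh^{-1-s}$ for $h\ge1$. Splitting the integral at $h=t/2$ and $h=t$, we get
\[
\phi(-t)\le e^{-t/4}+Cs\,t^{-1-s}+Cs\,t^{-s}\int_0^\infty\frac{e^{-\epsilon h}}{t+h}\,\d h\le Cs\,t^{-s}\log\Big(1+\frac\ell{1+t}\Big).
\]
Here the integral is at most $C\log(1+\frac1{\epsilon t})$, and the first two terms are controlled by \eqref{eq:J}. Hence $U(0)\ge cJ_s(t)U(-t)$, and Theorem~\ref{thm:optimal} is proved. \qed

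\section{The fractional Laplacian on manifolds}\label{sec:CY}

In this section we prove Theorem~\ref{thm:CY}, and $c,C$ depend only on $n$. We may assume that $u$ does not vanish almost everywhere. Let $v(h,\cdot)=e^{h\Delta}u$ and define
\[
F(t,x)=\frac{\sin\pi s}\pi\int_0^\infty v(h,x)\,w(t,h)\,\d h,\qquad w(t,h)=\frac{t^s}{(t+h)h^s}.
\]

\begin{lemma}\label{lem:F}
The function $F$ is smooth and positive on $(0,\infty)\times B_{2R}$. There it satisfies
\[
\partial_tF+\Delta F=0,\qquad-t\,\partial_tF\le F,\qquad\lim_{t\to0}F(t,x)=u(x).
\]
\end{lemma}

\begin{proof}
The function $v$ is an increasing limit of bounded solutions of the heat equation, and $v(\cdot,x_0)$ is finite almost everywhere for $x_0\in B_{2R}$. Let $K\subset B_{2R}$ be compact. By the local parabolic Harnack inequality, $v$ is a smooth positive solution, and $\sup_Kv(h,\cdot)\le C_Kv(h+1,x_0)$ for $h\ge1$.

Let $\chi\in C_c^\infty(B_{2R})$, $0\le\chi\le1$, equal $1$ near $K$. Then $|e^{h\Delta}(\chi u)-\chi u|\le h\|\Delta(\chi u)\|_\infty$. The function $e^{h\Delta}((1-\chi)u)$, extended by zero to $h\le0$, solves the heat equation near $K$ and is therefore smooth there. So $\sup_K|v(h,\cdot)-u|=O(h)$ as $h\to0$, and
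\begin{equation}\label{eq:conv}
\int_0^\infty\sup_K|v(h,\cdot)-u|\,h^{-1-s}\,\d h<\infty .
\end{equation}

Since $\int_0^\infty w\,\d h=\pi/\sin\pi s$, we have $F-u=\frac{\sin\pi s}\pi\int_0^\infty(v-u)w\,\d h$. This tends to $0$ as $t\to0$, because $w\le t^sh^{-1-s}$. Direct computation gives
\[
\partial_tw-\partial_hw=s\,t^{s-1}h^{-1-s},\qquad t\,\partial_tw\ge-w .
\]
The second relation yields $-t\,\partial_tF\le F$. We now test against a function in $C_c^\infty(B_{2R})$, use $\Delta v=\partial_h(v-u)$, and integrate by parts in $h$. The boundary term vanishes at $h=0$, and by \eqref{eq:conv} it vanishes along a sequence $h\to\infty$. Thus, in the sense of distributions,
\[
\partial_tF+\Delta F=\frac{\sin\pi s}\pi\int_0^\infty(v-u)(\partial_tw-\partial_hw)\,\d h=-\frac{t^{s-1}}{\Gamma(s)}(-\Delta)^su=0 .
\]
Smoothness follows by parabolic regularity.
\end{proof}

Fix $x_0\in B_R$. Put
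\[
f=\log F,\qquad Q=-\partial_tf\le\frac1t,\qquad\frac1T=\frac1{R^2}+\frac{\sqrt\kappa}R,\qquad\Box=\partial_t+\Delta+2\nabla f\cdot\nabla .
\]
Then $\Delta f=Q-|\nabla f|^2$. Differentiating this identity and using the Bochner formula, we get
\begin{equation}\label{eq:Box}
\Box Q=0,\qquad\Box|\nabla f|^2\ge2|D^2f|^2-2N\kappa|\nabla f|^2 .
\end{equation}

We use the Li--Yau estimate \cite[Theorem 1.2]{LY86} in the following form: a positive solution $e^f$ of $(\partial_\tau-\Delta)e^f=0$ on $(0,\tau_1)\times B_R(x_0)$ satisfies $|\nabla f|^2-2\partial_\tau f\le C(R^{-2}+\kappa+\tau^{-1})$ in $B_{R/2}(x_0)$. Taking $\tau=\tau_1-t$ and letting $\tau_1\to\infty$, we obtain
\begin{equation}\label{eq:LY}
|\nabla f|^2\le2Q+C(R^{-2}+\kappa)\quad\text{in }(0,\infty)\times B_{R/2}(x_0).
\end{equation}

For $\varrho\in\{R/2,R/4\}$ let $\xi_\varrho$ be a standard cutoff: a nonincreasing function of $d(x_0,\cdot)$ with compact support in $B_\varrho(x_0)$ and equal to $1$ on $B_{\varrho/2}(x_0)$. By the Laplacian comparison theorem we can arrange that $|\nabla\xi_\varrho|^2\le C\xi_\varrho/R^2$ and $\Delta\xi_\varrho\ge-C/T$. By Calabi's argument we may treat $\xi_\varrho$ as smooth at the maximum points below.

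The next lemma removes the singularity of the bound $Q\le1/t$ at $t=0$.

\begin{lemma}\label{lem:Q}
We have $Q\le C/T$ in $(0,\infty)\times B_{R/4}(x_0)$.
\end{lemma}

\begin{proof}
Let $\eta=\epsilon T\xi_{R/2}$ and $Z=(t+\eta)Q$. It suffices to show that $Z<2$ for a small $\epsilon=\epsilon(n)$. This holds where $t>\eta$. If it fails somewhere, there is a largest time at which $Z$ takes the value $2$. At such a point $\eta>0$, $\nabla Z=0$ and $\Box Z\le0$. By \eqref{eq:Box},
\[
0\ge\frac{\Box Z}Q=1+\Delta\eta+2\nabla f\cdot\nabla\eta-\frac{2|\nabla\eta|^2}{t+\eta}.
\]
We have $\Delta\eta\ge-C\epsilon$ and $|\nabla\eta|^2\le C\epsilon T\eta/R^2\le C\epsilon\eta$. Since $Q\le2/\eta$ at this point, \eqref{eq:LY} gives
\[
|\nabla f|^2|\nabla\eta|^2\le C\epsilon+C\epsilon^2(R^{-2}+\kappa)T^2/R^2\le C\epsilon .
\]
Hence $0\ge1-C\sqrt\epsilon$, which is false for small $\epsilon$.
\end{proof}

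\begin{proof}[Proof of Theorem~\ref{thm:CY}]
We now follow the computation for harmonic functions in \cite{CY75,LW02}. Fix $t_0>0$ and let $\Xi=(1-(t-t_0)/T)^2\xi_{R/4}$. Let $W^2$ be the maximum of $\Xi|\nabla f|^2$ on $[t_0,t_0+T]\times B_{R/4}(x_0)$. We claim that $W\le N\sqrt\kappa+C/R$. We may assume that $W\ge\sqrt\kappa+1/R$, so that $1/T\le W/R$.

At a maximum point we have $\Box(\Xi|\nabla f|^2)\le0$ and $\Xi\nabla|\nabla f|^2=-|\nabla f|^2\nabla\Xi$. Therefore
\[
\Xi^2\,\Box|\nabla f|^2\le W^2\Big(\frac{2|\nabla\Xi|^2}\Xi-\Box\Xi\Big)\le W^2\Big(\frac CT+\frac{CW}R\Big)\le\frac{CW^3}R .
\]
Take an orthonormal frame with $e_1=\nabla f/|\nabla f|$. Then $|f_{11}|\le\big|\nabla|\nabla f|^2\big|/(2|\nabla f|)$, so $\Xi|f_{11}|\le CW/R$. By Lemma~\ref{lem:Q},
\[
-\Xi\sum_{i\ge2}f_{ii}=\Xi\big(|\nabla f|^2-Q+f_{11}\big)\ge W^2-\frac{CW}R .
\]
Since $|D^2f|^2\ge\frac1N(\sum_{i\ge2}f_{ii})^2$, \eqref{eq:Box} yields
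\[
\big((W-C/R)^+\big)^2\le N^2\kappa+CW/R,
\]
and the claim follows.

Thus $|\nabla\log F|\le N\sqrt\kappa+C/R$ on $(0,\infty)\times B_R$. We integrate this along geodesics in $B_R$ and let $t\to0$, using Lemma~\ref{lem:F}. This gives the gradient estimate for $u$. The Harnack inequality follows by integrating along radial geodesics.
\end{proof}

\section{H\"older estimates}\label{sec:Holder}

\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
Let $\kappa=1$, fix $x\in B_R$, and assume that $2\|u\|_\infty+C_0r^{2s}\le1$. Put $r_j=\vartheta^{j/s}r$ with $\vartheta\le1/4$. Let $a_j$ and $A_j$ be the infimum and the supremum of $u$ on $B_{r_j}(x)$, and let $\omega_j=A_j-a_j$. We prove by induction that $\omega_j\le q^j$, for universal $\vartheta$ and $q\in[1/2,1)$. The case $j=0$ is clear.

Assume the bound up to $j$. The functions $(a_j-u)^+$ and $(u-A_j)^+$ vanish in $B_{r_j}(x)$. They are at most $q^{i-1}$ in $B_{r_{i-1}}(x)$ for $1\le i\le j$, and at most $1$ everywhere. By \eqref{eq:moments}, $(u-a_j)^+$ and $(A_j-u)^+$ are therefore solutions in $B_{r_j/2}(x)$, with $C_0$ replaced by
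\[
C_0+C\sum_{i=0}^jq^{i-1}r_i^{-2s}\le C\vartheta^2q^j\,r_{j+1}^{-2s}.
\]
Apply Corollary~\ref{cor:local} with radius $r_{j+1}$ to both functions and add the results. This gives
\[
\omega_j+\omega_{j+1}\le C_1\big(\omega_j-\omega_{j+1}+\vartheta^2q^j\big),
\]
with $C_1\ge1$ independent of $\vartheta$ and $q$. Hence $\omega_{j+1}\le(\frac{C_1-1}{C_1+1}+\vartheta^2)q^j$. The induction closes with $q=\frac{C_1}{C_1+1}$ and $\vartheta^2\le\frac1{C_1+1}$.

Define $\alpha$ by $q=\vartheta^\alpha$. If $r_{j+1}\le d(x,y)<r_j$, then $|u(x)-u(y)|\le q^j\le2(d(x,y)/r)^{\alpha s}$. The case $d(x,y)\ge r$ is trivial.
\end{proof}

\appendix

\section{Kernel estimates}\label{sec:kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We use two facts from \cite{DM88} on the heat kernel $p_t=p_t^{(n)}$ of $\Hn$:
\begin{gather*}
p_t(\rho)\asymp t^{-n/2}(1+\rho+t)^{\frac{n-3}2}(1+\rho)\,e^{-\frac{N^2t}4-\frac{N\rho}2-\frac{\rho^2}{4t}},\\
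-\partial_\rho p_t^{(n)}(\rho)=2\pi e^{nt}\sinh\rho\;p_t^{(n+2)}(\rho).
\end{gather*}
The second shows that $\K$ is decreasing. By the first, the probability density $q_t(\rho)=|\mathbb{S}^{n-1}|p_t(\rho)\sinh^N\rho$ satisfies
\[
q_t(\rho)\asymp\rho^N(1+\rho)^{1-N}t^{-n/2}(1+\rho+t)^{\frac{n-3}2}e^{-(\rho-Nt)^2/4t}.
\]

Let $a\in[0,2]$. For $\rho\le1$, the substitution $t=\rho^2\tau$ gives $\int_0^\infty q_t(\rho)t^{-1-a}\,\d t\asymp\rho^{-1-2a}$. For $\rho\ge1$ we have
\begin{equation}\label{eq:q}
q_t(\rho)\asymp\rho^{-1/2}e^{-(\rho-Nt)^2/4t}\ \text{ if }\frac\rho{2N}\le t\le\frac{2\rho}N,\qquad q_t(\rho)\le Ce^{-c(t+\rho^2/t)}\ \text{ otherwise.}
\end{equation}
Hence $\int_0^\infty q_t(\rho)t^{-1-a}\,\d t\asymp\rho^{-1-a}$ for $\rho\ge1$. Since $s/\Gamma(1-s)\asymp s(1-s)$, the case $a=s$ is (i). The function $g_t(\rho)$ also satisfies \eqref{eq:q}, and $g_t(h)\le g_t(|h|)$. This gives (iv).

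The two facts above imply that $|\partial_\rho p_t|\le C(1+\rho/t)p_t$ for $\rho\ge1$. So (ii) follows from the cases $a=s$ and $a=s+1$.

For (iii) let $\Pi_t=\int_L^\infty q_t(\rho)\,\d\rho\in[0,1]$. If $t\le L/(2N)$, then $\Pi_t\le Ce^{-cL/t}$ by \eqref{eq:q}. If $t\ge2L/N$, then $q_t\le Ce^{-ct}$ on $(0,L)$, so $1-\Pi_t\le CLe^{-ct}$. Thus $|\Pi_t-\mathbf 1_{\{t>L\}}|\le C\min\{t/L,L/t\}$. For $s\le1/2$ we conclude that
\[
\nu(L)=\frac s{\Gamma(1-s)}\int_0^\infty\Pi_t\,\frac{\d t}{t^{1+s}}=\frac{L^{-s}}{\Gamma(1-s)}+O(sL^{-s})=L^{-s}(1+O(s)).\qedhere
\]
\end{proof}

\end{document}
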